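# A short proof of Szarek's theorem on the metric entropy of homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Szarek's bounds for the covering numbers of quotients of $U(n)$ and $SO(n)$ in the operator norm. The main step is a single minimization of the Hilbert–Schmidt norm, which replaces the classification of Finsler geodesics and the interpolation argument of the original proof. A separate argument shows that Szarek's hypothesis on the norm of an orthogonal projection is unnecessary.

## 1. Introduction

Let $G$ be $U(n)$ or $SO(n)$, let $H$ be a closed subgroup, and let $\mathfrak h\subset\mathfrak g$ be their Lie algebras. Put $M=G/H$ and assume $d=\dim M\ge1$.

Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Let $\rho(u,v)$ be the infimum of $\int\|\gamma'\|$ over paths $\gamma$ in $G$ from $u$ to $v$. This metric is bi-invariant. The distance between cosets defines a $G$-invariant metric on $M$:
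$$\rho_M(uH,vH)=\rho(v^{-1}u,H).$$
Let $D$ be the diameter of $M$, and let $N(\varepsilon)$ be the least number of closed balls of radius $\varepsilon$ that cover $M$. Szarek [8] introduced two invariants.

* Let $P$ be the orthogonal projection of $\mathfrak g$ onto $X=\mathfrak h^\perp$. Then $\kappa\ge 1$ is the norm of $P$ as an operator on $(\mathfrak g,\|\cdot\|)$.
* $\theta$ is the supremum of the $t\in(0,\pi]$ such that every $u\in H$ with $\rho(I,u)\le t$ equals $e^h$ for some $h\in\mathfrak h$ with $\|h\|<\pi$.

The following is the main theorem of [8] (Theorem 8 there), with explicit constants. In [8] the lower bound is stated for $\varepsilon\le\theta/4$.

**Theorem 1 (Szarek).**

(i) *If $\kappa=1$, then $N(\varepsilon)\le(3D/\varepsilon)^d$ for $0<\varepsilon\le D$.*

(ii) *For every value of $\kappa$ and every $\varepsilon>0$,*
$$N(\varepsilon)\ge\Big(\frac{\theta}{128\,\kappa^2\,\varepsilon}\Big)^d.$$

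### Previous proofs

Szarek first treated the groups themselves and the Grassmannians [7], and Pajor [4] gave another argument for those cases. The proof of the general theorem in [8] has three parts.

1. The geodesics of $G$ are classified for strictly convex unitarily invariant norms. This requires the equality cases of a spectral variation theorem.
2. Complex interpolation shows that $P$ is contractive in the Schatten $p$-norms. Shortest paths for these norms are lifted from $M$ to $G$ and identified using part 1, and then $p\to\infty$.
3. A lower Lipschitz bound for the exponential map and a commutator estimate are each proved by dyadic iteration.

Antezana, Larotonda and Varela [1] later simplified part 1 by using Thompson's deep theorem on products of exponentials. Barthel and Lu [2] give short proofs of estimates like those in part 3. They also bound the covering numbers of a quotient by those of $G$ and $H$, but this loses a factor exponential in $\dim G$ rather than in $d$. I know of no other proof of the general theorem.

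### What is new

Sections 2 and 3 prove Theorem 1 using only the spectral theorem, calculus and comparison of volumes. We keep Szarek's plan of comparing $M$ with a ball in $X$. Parts 1 and 2 are replaced by a few lines: among the logarithms of a coset that have operator norm at most $D$, one of least Hilbert–Schmidt norm lies in $X$. The lower bound is a shortened form of Szarek's argument, and needs no separate lower Lipschitz bound for the exponential map.

Section 4 is not needed for Theorem 1. It uses a different method to remove $\kappa$ from both bounds, at the cost of worse universal constants.

**Theorem 2.** *There are universal constants $c,C>0$ such that, for every $M=G/H$ as above and $0<\varepsilon\le D$,*
$$(c\,\theta/\varepsilon)^d\le N(\varepsilon)\le(CD/\varepsilon)^d.$$
*The lower bound holds for all $\varepsilon>0$.*

This settles cases (ii) and (iii) left open at the start of [8, §5]. Since $D\le\pi$, it also gives Theorem 11 of [8] with only the hypothesis on $\theta$ retained. We do not address case (i) of that list, which concerns the gap between $\theta$ and $D$.

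## 2. The exponential map

Let $\rho_2$ be the bi-invariant metric defined like $\rho$, with $\|\cdot\|_2$ in place of $\|\cdot\|$. The facts in the next lemma are known, and we prove them in full. Part (b) is the usual Trotter estimate (see [3]). Part (c) is a special case of [1], and the device of mapping paths to a sphere appears in [5].

**Lemma 3.** *Let $x,y\in\mathfrak g$.*

(a) $\rho(e^x,e^y)\le\|x-y\|$ *and* $\rho_2(e^x,e^y)\le\|x-y\|_2$.

(b) $\rho(e^{x+y},e^xe^y)\le\frac12\|[x,y]\|\le\|x\|\,\|y\|$.

(c) *If $\|x\|\le\pi$, then $\rho(I,e^x)=\|x\|$ and $\rho_2(I,e^x)=\|x\|_2$.*

*Proof.* All paths are parametrized by $t\in[0,1]$.

(a) The path $e^{tx}e^{(1-t)y}$ has derivative $e^{tx}(x-y)e^{(1-t)y}$.

(b) The path $e^{t(x+y)}e^{-ty}e^{-tx}$ joins $I$ to $e^{x+y}(e^xe^y)^{-1}$. Its speed is
$$\|e^{ty}xe^{-ty}-x\|=\Big\|\int_0^te^{sy}[y,x]e^{-sy}\,ds\Big\|\le t\,\|[x,y]\|.$$

(c) Choose an orthonormal basis $(w_j)$ of $\mathbb C^n$ with $xw_j=i\lambda_jw_j$, so that $|\lambda_j|\le\pi$. Let $\gamma$ be a path in $G$ from $I$ to $e^x$. The path $\gamma w_j$ lies on the unit sphere, and its endpoints make the angle $|\lambda_j|$. Hence $\int\|\gamma'w_j\|\ge|\lambda_j|$. Taking the maximum over $j$ gives $\int\|\gamma'\|\ge\|x\|$. Minkowski's inequality gives
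$$\int\|\gamma'\|_2=\int\Big(\sum_j\|\gamma'w_j\|^2\Big)^{1/2}\ge\Big(\sum_j\lambda_j^2\Big)^{1/2}=\|x\|_2.$$
The reverse inequalities follow from (a). ∎

Put $\Phi(x)=e^xH$ and $o=\Phi(0)$. By (a), the map $\Phi:\mathfrak g\to M$ is 1-Lipschitz.

By the spectral theorem, every element of $G$ is $e^x$ for some $x\in\mathfrak g$ with $\|x\|\le\pi$. (For $SO(n)$, use the decomposition into plane rotations.) So (c) shows that $D\le\pi$ and that the closed balls about $o$ are
$$B(o,r)=\{\Phi(x):x\in\mathfrak g,\ \|x\|\le r\}.\tag{1}$$
It also gives $\|u-v\|=2\sin(\rho(u,v)/2)$. Thus using the metric $\|u-v\|$ instead of $\rho$ would change only the constants in the theorems.

## 3. Proof of Theorem 1

### The upper bound

Assume $\kappa=1$ and fix $p\in M$. The set
$$S=\{x\in\mathfrak g:\ \Phi(x)=p,\ \|x\|\le D\}$$
is compact, and it is nonempty by (1). Choose $x\in S$ with $\|x\|_2$ minimal. We claim that $x\in X$.

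Put $h=x-Px\in\mathfrak h$, and write $e^xe^{-h}=e^y$ with $y\in\mathfrak g$ and $\|y\|\le\pi$. Then $\Phi(y)=p$, and parts (c) and (a) of Lemma 3 give
$$\|y\|=\rho(e^h,e^x)\le\|Px\|\le D,\qquad \|y\|_2=\rho_2(e^h,e^x)\le\|Px\|_2.$$
So $y\in S$, and minimality gives $\|x\|_2\le\|Px\|_2$. As $P$ is an orthogonal projection, $x=Px\in X$.

Thus the 1-Lipschitz map $\Phi$ sends the ball of radius $D$ in $(X,\|\cdot\|)$ onto $M$. A maximal $\varepsilon$-separated subset of this ball is an $\varepsilon$-net of it. By comparison of volumes it has at most $(1+2D/\varepsilon)^d\le(3D/\varepsilon)^d$ points. This proves (i).

### The lower bound

For $z\in\mathfrak g$ let $|z|=\min_{h\in\mathfrak h}\|z-h\|$.

**Lemma 4.** *If $x,y\in\mathfrak g$ and $\|x\|,\|y\|\le r\le\theta/6$, then*
$$\rho_M(\Phi(x),\Phi(y))\ge|x-y|-5r\|x-y\|.$$

*Proof.* Put $z=x-y$, and let $u$ be a point of $H$ nearest to $e^z$. Since $I\in H$, we have $\rho(I,u)\le2\rho(I,e^z)\le4r<\theta$. By the definition of $\theta$ and Lemma 3(c), $u=e^h$ with $h\in\mathfrak h$ and $\|h\|\le4r$. Then $\|z-h\|\le6r\le\pi$, so (c) and (b) give
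$$|z|\le\|z-h\|=\rho(I,e^{z-h})\le\rho(I,e^ze^{-h})+4r\|z\|=\rho(e^z,H)+4r\|z\|.$$
Since $[y,x]=[y,z]$, part (b) also gives $\rho(e^z,e^{-y}e^x)\le r\|z\|$. Hence $\rho(e^z,H)\le\rho_M(\Phi(x),\Phi(y))+r\|z\|$. ∎

For $z\in X$ and $h\in\mathfrak h$ we have $z=P(z-h)$, so $|z|\ge\|z\|/\kappa$. Let $K$ be the ball of radius $r=\theta/(32\kappa)$ in $X$. Since $5r\le1/(2\kappa)$, Lemma 4 gives
$$\rho_M(\Phi(x),\Phi(y))\ge\frac{\|x-y\|}{2\kappa}\qquad(x,y\in K).$$
The preimage in $K$ of an $\varepsilon$-ball of $M$ therefore lies in a ball of radius $4\kappa\varepsilon$ in $X$. Comparing volumes gives $N(\varepsilon)\ge(r/(4\kappa\varepsilon))^d$, which is (ii). Theorem 1 is proved. ∎

## 4. Removing $\kappa$: proof of Theorem 2

We now compare $M$ with the quotient space $Q=\mathfrak g/\mathfrak h$, normed by $|\cdot|$. Write $\bar x$ for the class of $x$ in $Q$.

For every $h\in\mathfrak h$, parts (a) and (b) of Lemma 3 give $\rho(e^{-y}e^x,e^h)\le\|x\|\,\|y\|+\|x-y-h\|$. Hence
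$$\rho_M(\Phi(x),\Phi(y))\le|x-y|+\|x\|\,\|y\|.\tag{2}$$
Together with Lemma 4, this says that small balls of radius $r$ in $M$ and in $Q$ agree up to an error $O(r^2)$. We turn this into a volume estimate by double counting. We then sum the errors over scales, as in arguments of Reifenberg type.

Let $\mu$ be the $G$-invariant probability measure on $M$, and put
$$v(r)=\mu(B(o,r))^{1/d}\qquad(r>0).$$
Every ball of radius $r$ has measure $v(r)^d>0$. The usual covering and packing arguments give
$$v(\varepsilon)^{-d}\le N(\varepsilon)\le v(\varepsilon/2)^{-d}.\tag{3}$$

**Lemma 5.** *For $0<s\le r$,*
$$\frac{v(s)}{v(r)}\ge\frac{s-r^2}{r+s}.\tag{4}$$
*For $0<s<r\le\theta/6$,*
$$\frac{v(s)}{v(r)}\le\frac{s+10r^2}{r-s}.\tag{5}$$

*Proof.* Normalize Lebesgue measure on $Q$ so that the unit ball has measure 1. Each inequality is Fubini's theorem for a compact subset of $Q\times M$.

For (4) we may assume $s>r^2$. Put $b=(s-r^2)/(1+r)$ and $a=r+b=(r+s)/(1+r)$, so that $b+ar=s$. Consider the set
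$$\{(\xi,\Phi(y)):\ \|y\|\le r,\ |\xi-\bar y|\le b\}.$$
By (1), its section over each $p\in B(o,r)$ contains a ball of radius $b$ in $Q$. Its section over $\xi$ is empty unless $|\xi|\le a$. In that case write $\xi=\bar x$ with $\|x\|\le a$. By (2), the section lies in $B(\Phi(x),s)$. Thus $b^dv(r)^d\le a^dv(s)^d$, which is (4).

For (5), consider the set
$$\{(\bar x,p):\ \|x\|\le r-s,\ \rho_M(\Phi(x),p)\le s\}.$$
Its section over each $\xi$ with $|\xi|\le r-s$ contains a ball of radius $s$ in $M$. Its section over $p$ is empty unless $p\in B(o,r)$. In that case write $p=\Phi(y)$ with $\|y\|\le r$. By Lemma 4, the section lies in the ball of radius $s+10r^2$ about $\bar y$. Thus $(r-s)^dv(s)^d\le(s+10r^2)^dv(r)^d$. ∎

**Lemma 6.** *Let $A=8e^6$ and $0<s\le R\le1/16$. Then*
$$\frac{v(s)}{s}\ge\frac1A\,\frac{v(R)}{R}.$$
*If also $R\le\theta/6$, then $v(s)/s\le A\,v(R)/R$.*

*Proof.* Put $f(\delta)=v(\delta R)/(\delta\,v(R))$ for $0<\delta\le1$. In the displays below, the lower bounds always hold, and the upper bounds hold when $R\le\theta/6$.

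For $1/8\le\delta\le1$, inequality (4) and the monotonicity of $v$ give
$$\frac14\le\frac{1-R/\delta}{1+\delta}\le f(\delta)\le8.$$
For $0<t\le1/2$, apply Lemma 5 to the radii $t^3R$ and $t^2R$. Since $10R\le1$, we get
$$e^{-3t}\le\frac{1-t}{1+t}\le\frac{f(t^3)}{f(t^2)}\le\frac{1+t}{1-t}\le e^{3t}.$$

Given $\delta<1/8$, write $\delta=t^3$ and replace it by $t^2$. Repeat until the value is at least $1/8$, which takes finitely many steps. The numbers $t_1,\dots,t_k$ used are less than $1/2$ and satisfy $t_j=t_{j+1}^{3/2}\le t_{j+1}/\sqrt2$. So their sum is less than 2. Multiplying the inequalities gives
$$\tfrac14e^{-6}\le f(\delta)\le8e^6.\qquad∎$$

**The lower bound in Theorem 2.** Take $R=\theta/64$. For $\varepsilon\le R$, Lemma 6 gives $v(\varepsilon)\le A\varepsilon/R$. For $\varepsilon>R$ the same inequality holds because $v\le1$. Now (3) gives the bound with $c=1/(64A)$.

**The upper bound in Theorem 2.** Take $R=D/64<1/18$. By (4), $v(3R)\le8v(R)$. We pass to larger radii by a double count like that in Ruzsa's triangle inequality.

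Let $k\ge1$ and $p\in B(o,(k+1)R)$. Write $p=\Phi(x)$ with $\|x\|\le(k+1)R$. The ball of radius $R$ about $\Phi\big(\frac{k-1}{k+1}x\big)$ lies in $B(o,kR)\cap B(p,3R)$. Therefore
$$v((k+1)R)^d\,v(R)^d\le\int_M\mu\big(B(o,kR)\cap B(p,3R)\big)\,d\mu(p)=v(kR)^d\,v(3R)^d.$$
So $v((k+1)R)\le8v(kR)$, and hence $1=v(64R)\le8^{63}v(R)$. For $\varepsilon\le D$, Lemma 6 now gives
$$v(\varepsilon/2)\ge v(\varepsilon/64)\ge\frac{\varepsilon}{AD}\,v(R)\ge\frac{\varepsilon}{8^{63}AD}.$$
By (3), the bound holds with $C=8^{63}A$. ∎

**Example.** Let $H$ be the unitary group of a proper unital $*$-subalgebra of $M_n(\mathbb C)$. If $u\in H$ and $\rho(I,u)<\pi$, then the principal logarithm of $u$ is a polynomial in $u$, so it lies in $\mathfrak h$. Hence $\theta=\pi$, and
$$(c\pi/\varepsilon)^d\le N(\varepsilon)\le(C\pi/\varepsilon)^d\qquad(0<\varepsilon\le D).$$
This includes the block-diagonal and tensor-factor algebras of [8, Corollary 12].

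**Remark.** For smooth, strongly convex bi-invariant Finsler metrics, Xu and Deng [9] showed that $G/H$ has nonnegative flag curvature and zero $S$-curvature. Shen's volume comparison theorem [6] then gives a sharper form of the first inequality of Lemma 6 for those metrics. The argument above applies directly to the operator norm and uses none of this theory.
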